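\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\Hs}{{\mathcal H}}
\newcommand{\Hil}{{\mathbb H}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\jt}{\langle t\rangle}

\keywords{water waves, surface tension, point vortices, global existence, modified scattering}
\subjclass[2020]{35Q31, 76B45, 76B47}

\begin{document}

\title{Global solutions for capillary water waves with point vortices}
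\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two-dimensional deep capillary water waves with point vortices. Wan proved that a symmetric vortex pair below a symmetric wave of size $\epsilon$ gives a solution with lifespan $\epsilon^{-2}$. We show that for small, smooth and localized waves the solution is global and has modified scattering, provided that the vortices move away from the surface. No symmetry is needed. The result covers a pair that moves in any downward direction, and every deep configuration of $N$ vortices whose planar motion retreats in a stable way. For smooth waves that are not localized, we obtain the lifespan $\epsilon^{-4}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long-time behavior of two-dimensional deep water waves that are driven by surface tension and carry finitely many point vortices. The fluid fills the domain $\Omega_t=\{y<\eta(t,x)\}\subset\R^2\simeq\mathbb C$. There is no gravity, and the density and the surface tension coefficient are equal to one. The velocity $\mathbf v$ and the pressure $p$ satisfy
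\begin{equation}\label{Euler}
\left\{
\begin{aligned}
&\mathbf v_t+\mathbf v\cdot\nabla\mathbf v=-\nabla p&&\text{in }\Omega_t\setminus\{z_1(t),\dots,z_N(t)\},\\
&\nabla\cdot\mathbf v=0,\quad \operatorname{curl}\mathbf v=\textstyle\sum_{j=1}^N\lambda_j\delta_{z_j(t)}&&\text{in }\Omega_t,
\end{aligned}\right.
\end{equation}
with real strengths $\lambda_j\ne0$. The surface moves with the fluid, and $p=-\partial_x\big(\eta_x/\sqrt{1+\eta_x^2}\big)$ on it. The vortices obey the Helmholtz--Kirchhoff law: each one is carried by $\mathbf v$ minus its own singular part, see \cite{MP}.

Without vortices, small localized data give global solutions. This was proved by Ifrim--Tataru \cite{IT} and by Ionescu--Pusateri \cite{IP}, and in three dimensions by Germain--Masmoudi--Shatah \cite{GMS}. For steady capillary-gravity waves with point vortices and their stability, see Shatah--Walsh--Zeng \cite{SWZ} and Varholm--Wahl\'en--Walsh \cite{VWW}.

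For gravity waves without surface tension, Su \cite{Su} solved the Cauchy problem with point vortices. He observed that a pair travelling downward acts on the surface as a force that is integrable in time, and he obtained the lifespan $\epsilon^{-2}$ for symmetric data. Recently Su--Su--Wang \cite{SSW} removed the symmetry and proved global existence for localized gravity waves above one retreating pair.

With surface tension, Wan \cite{Wan} proved local well-posedness for any number of vortices. For pure capillary waves he obtained the lifespan $\epsilon^{-2}$, assuming that there are two vortices and that the whole flow is symmetric about the vertical axis \cite[Theorem 1.3]{Wan}. We know of no longer lifespan for this problem. Here we prove global existence, without symmetry and without the restriction to two vortices.

\subsection{Water waves in Eulerian coordinates}
All our solutions will satisfy $|\eta|\le\frac14$ and $\Im z_j\le-\frac34$. We attach to each vortex an image of the same sign, and put
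\[
\V(t,z)=\sum_{j=1}^N\frac{\lambda_j}{2\pi i}\Big(\frac1{z-z_j(t)}+\frac1{z-\bar z_j(t)}\Big).
\]
This function is imaginary on the real axis. So in the strip $|y|\le\frac12$ there is a harmonic function $\varphi$ with $\varphi_x-i\varphi_y=\V$ and $\varphi|_{y=0}=0$. We write $\bar{\mathbf v}=\V+\phi_x-i\phi_y$, where $\phi$ is bounded and harmonic in $\Omega_t$, and we let $\psi$ be the trace of $\phi$ on the surface. With $G(\eta)\psi=(\phi_y-\eta_x\phi_x)|_{y=\eta}$, the problem becomes
\begin{equation}\label{WW}
\left\{
\begin{aligned}
\eta_t&=G(\eta)\psi+f^\eta,\\
\psi_t&=\partial_x\frac{\eta_x}{\sqrt{1+\eta_x^2}}-\frac12\psi_x^2+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}+f^\psi,\\
\dot{\bar z}_j&=\sum_{k\ne j}\frac{\lambda_k}{2\pi i(z_j-z_k)}+W(t,z_j),
\end{aligned}\right.
\end{equation}
where $W=\phi_x-i\phi_y+\sum_k\frac{\lambda_k}{2\pi i(z-\bar z_k)}$ is holomorphic in $\Omega_t$, and
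\begin{equation}\label{force}
f^\eta=(\varphi_y-\eta_x\varphi_x)|_{y=\eta},\qquad
f^\psi=-\big(\varphi_t+\tfrac12|\nabla\varphi|^2+\varphi_x\psi_x\big)\big|_{y=\eta}.
\end{equation}
We describe the wave by the complex unknown $u$, and we use the linear operator $L$ and the scaling field $S$:
\[
u=|D|\eta+i|D|^{\frac12}\psi,\qquad L=-i|D|^{\frac32},\qquad S=\tfrac32t\partial_t+x\partial_x .
\]

\subsection{Main results}
Let $P_\nu$, $\nu\in2^{\mathbb Z}$, be the Littlewood--Paley projections, and let $\jt=1+t$. Put $w_s(\nu)=\nu^{-4/5}$ for $\nu\le1$ and $w_s(\nu)=\nu^s$ for $\nu\ge1$. Our Sobolev norms, pointwise norms and control norm are
\[
\|u\|_s=\|w_s(|D|)u\|_{L^2},\qquad |u|_r=\sum_\nu\max(\nu^{-\frac12},\nu^r)\|P_\nu u\|_{L^\infty},\qquad \A=|u|_4 .
\]
The next definition involves only the motion of point vortices in the whole plane.

\begin{definition}\label{d:retreat}
A configuration $(\lambda_j,\zeta_j)_{j=1}^N$ is \emph{stably retreating} if it can be divided into groups of total strength zero, and there are $M_0,\theta>0$, such that the following holds. Write $j\sim k$ if $j$ and $k$ are in the same group. Let $z_j\in C^1[0,T]$ solve
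\[
\dot{\bar z}_j=\sum_{k\ne j}\frac{\lambda_k}{2\pi i(z_j-z_k)}+e_j(t),\qquad z_j(0)=\zeta_j,
\]
where $|e_j|\le\theta$, and $|e_j-e_k|\le\theta\jt^{-3/2}$ for $j\sim k$. Then on $[0,T]$, for $j\ne k$,
\begin{equation}\label{retreat}
\Im z_j\le M_0-\frac t{M_0},\quad \frac1{M_0}\le|z_j-z_k|\le M_0\ \ (j\sim k),\quad |z_j-z_k|\ge\frac{\jt}{M_0}\ \ (j\not\sim k).
\end{equation}
\end{definition}

Proposition \ref{p:examples} gives two classes of examples. The first consists of all planar motions that eventually split into pairs with distinct downward velocities. The second consists of triples of total strength zero that drift downward while their shape changes periodically.

We assume that the vortices satisfy one of the following conditions.
\begin{enumerate}
\item[(P)] \emph{One pair.} $N=2$, $\lambda_1=-\lambda_2=\lambda$, and $z_{1,2}(0)=-id\pm r_0/2$ with $d\ge1$. With $U_0=\lambda/(2\pi i\bar r_0)$ the velocity of the free pair, $U=|U_0|$, and $M\ge1$ a fixed constant,
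\[
U\ge\frac1M,\qquad \Im U_0\le-\frac UM,\qquad \lambda^2+|\lambda r_0|\le\epsilon\,d^{\frac16}.
\]
\item[(R)] \emph{A deep configuration.} $z_j(0)=\zeta_j-id$, where $(\lambda_j,\zeta_j)$ is a fixed stably retreating configuration and $d\ge\epsilon^{-6}$.
\end{enumerate}
All constants below may depend on $M$ in case (P), and on the configuration in case (R).

\begin{theorem}\label{t:global}
There is $\epsilon_0>0$ such that the following holds for $0<\epsilon\le\epsilon_0$. Assume \textup{(P)} or \textup{(R)}, and let $\eta_0,\psi_0\in H^\infty(\R)$ satisfy
\begin{equation}\label{data}
\|u_0\|_9+\|x\partial_xu_0\|_0\le\epsilon .
\end{equation}
Then the solution of \eqref{WW} exists for all $t\ge0$, and
\begin{equation}\label{mainbound}
\|u(t)\|_9+\|Su(t)\|_0\lesssim\epsilon\jt^{C\epsilon^2},\qquad \A(t)\lesssim\epsilon\jt^{-\frac12},\qquad -\Im z_j(t)\gtrsim d+t .
\end{equation}
Moreover, there are an absolute real constant $c_0$ and a function $h_\infty\in L^2$ such that
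\begin{equation}\label{scatter}
\lim_{t\to\infty}\Big\|\hat u(t,\xi)-e^{-it|\xi|^{3/2}+ic_0\xi^2|h_\infty(\xi)|^2\log t}\,h_\infty(\xi)\Big\|_{L^2_\xi}=0 .
\end{equation}
\end{theorem}

Our second result does not use the weighted norm.

\begin{theorem}\label{t:life}
There are $\epsilon_0,c>0$ such that the following holds for $0<\epsilon\le\epsilon_0$. Assume \textup{(P)} or \textup{(R)}, and let $\eta_0,\psi_0\in H^\infty(\R)$ satisfy $\|u_0\|_9\le\epsilon$. Then the solution exists on $[0,c\epsilon^{-4}]$, and $\|u(t)\|_9\lesssim\epsilon$ there. If the condition on $\Im U_0$ is dropped from \textup{(P)}, the same holds up to the time $\min(c\epsilon^{-4},d/8U)$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item After a fixed rescaling, the descending pairs of \cite[Theorem 1.3]{Wan} satisfy (P), with $U_0$ vertical. Condition (P) also allows oblique pairs, and strong pairs at large depth. The last sentence of Theorem \ref{t:life} treats the rising pairs.
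\item Every small multiple of a Schwartz datum satisfies \eqref{data}, so there is no moment condition. The number of derivatives is the same as in the irrotational theorem of \cite{IT}. We do require more regularity and more control of low frequencies than \cite{Wan}, so our theorems do not contain the cubic lifespan for rough waves.
\item The absence of gravity is used in an essential way. With both gravity and surface tension there are quadratic resonances, and there is no scaling symmetry.
\end{enumerate}
\end{remark}

The general scheme of the proof is that of \cite{IT,IP}. It uses one scaling vector field, a low-frequency norm as in \cite{GMS,IT}, a normal form \cite{Shatah}, modified energies \cite{HITW}, and an asymptotic equation for the Fourier transform of the profile \cite{HN,KP,IP}. The use of the retreat of the vortices comes from \cite{Su}. The step from a cubic energy estimate to the lifespan $\epsilon^{-4}$ follows the argument of Zheng \cite{Zheng} for gravity waves.

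The vortex force loses a derivative, so the irrotational theorems cannot simply be quoted. We prove the energy estimates anew, in a form that tolerates this force. First, we show that the Taylor coefficients of the Hamiltonian are multilinear forms of order zero in $u$, uniformly in all frequencies. Second, we use the Hessian of the Hamiltonian as the energy, and apply it to time derivatives of $u$ computed with the vortices frozen. (Time derivatives and the linearized Hamiltonian structure are also used by Rousset--Tzvetkov \cite{RT}.) The cubic terms in the resulting identity gain half a derivative. Third, because of this gain, they have to be removed only below a frequency that grows with time. No paralinearization is needed.

\subsection{The organization of the paper}
Section \ref{s:prelim} contains the multilinear tools and the derivation of \eqref{WW}. In Section \ref{s:est} we estimate the Hamiltonian, the vortex force and the motion of the vortices. The modified energies are constructed in Section \ref{s:energy}. Theorems \ref{t:global} and \ref{t:life} are proved in Section \ref{s:global}.

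\section{Preliminaries and derivation of water waves}\label{s:prelim}

\subsection{Norms and function spaces}
Let $\Hs^s$ be the space with norm $\|\cdot\|_s$, and let $\langle u,v\rangle=\Re\int u\bar v\,dx$. The real \emph{components} $(\eta_Z,\psi_Z)$ of a complex function $Z$ are defined by $Z=|D|\eta_Z+i|D|^{1/2}\psi_Z$. We write $u^+=u$ and $u^-=\bar u$. The Hilbert transform is $\Hil$, so that $\partial_x=-\Hil|D|$. We fix an even function $\chi\in C_c^\infty(-2,2)$ that equals $1$ on $[-1,1]$. Bernstein's inequality gives, for $r\ge0$,
\begin{equation}\label{bern}
\begin{gathered}
|u|_r\lesssim\|u\|_{r+1},\qquad \|\psi\|_{C^4}+\|\eta_x\|_{C^4}\lesssim\A,\\
\|\eta\|_{L^\infty}\lesssim\|u\|_0,\qquad \|\eta\|_{L^\infty}\lesssim\A+\A^{\frac38}\|u\|_0^{\frac58}.
\end{gathered}
\end{equation}
For the last bound, use $\|P_\nu\eta\|_{L^\infty}\lesssim\min(\nu^{-1/2}\A,\nu^{3/10}\|u\|_0)$ when $\nu\le1$. Since $L^{5/4}\subset\dot H^{-3/10}$, we also have
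\begin{equation}\label{comp}
\|Z\|_s\lesssim\|\eta_Z\|_{H^{s+1}}+\|\psi_Z\|_{H^{s+1/2}}+\|\psi_Z\|_{L^{5/4}}.
\end{equation}

\subsection{Multilinear estimates}
Our multilinear maps are sums of multilinear Fourier multipliers acting on the functions $u_j^\pm$. A function has \emph{frequency} $\nu$ if its spectrum lies in $\nu/2\le|\xi|\le2\nu$. For an $n$-linear form $T$ and dyadic $\nu_1,\dots,\nu_n$, let $[T]$ be the best constant such that
\[
|T(u_1,\dots,u_n)|\le[T]\prod_j\|u_j\|_{L^{p_j}}
\]
whenever $1\le p_j\le\infty$, $\sum1/p_j=1$, and $u_j\in L^2$ has frequency $\nu_j$. For an operator $T$, the bracket $[T]$ refers to the form $\langle T(u_1,\dots,u_n),u_0\rangle$, and $\nu_0$ is the output frequency. In both cases $\nu_{(1)}\ge\nu_{(2)}\ge\cdots$ is the decreasing rearrangement of $\nu_1,\dots,\nu_n$. A form vanishes unless $\nu_{(1)}\le4n\nu_{(2)}$, and an operator vanishes unless $\nu_0\le4n\nu_{(1)}$. The bracket of a composition is bounded by the product of the brackets, summed over the intermediate frequency.

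An $n$-linear operator, $n\ge2$, has \emph{type} $(\mu,a)$ if $[T]\le C^n\nu_0\,\nu_{(1)}^{\mu-1}\nu_{(2)}^{a}$.

\begin{lemma}\label{l:sum}
\textup{(a)} If $T$ has type $(\mu,a)$ with $\mu\ge\frac12$ and $|a|\le\frac12$, and $0\le s\le9$, then
\[
\|T(u_1,\dots,u_n)\|_s\le C^n\sum_i\|u_i\|_{s+\mu}\prod_{j\ne i}|u_j|_{\frac12}.
\]
The same holds with $|\cdot|_s$ and $|\cdot|_{s+\mu}$ in place of $\|\cdot\|_s$ and $\|\cdot\|_{s+\mu}$.

\textup{(b)} If $(\mu,a)$ is $(\frac32,0)$, $(1,\frac12)$ or $(\frac12,-\frac12)$, and $0\le s\le2$, then
\[
\|T(u_1,\dots,u_n)\|_{-s-\mu}\le C^n\|u_1\|_{-s}\prod_{j\ge2}|u_j|_{s+1}.
\]

\textup{(c)} Let $T$ be an $n$-linear form, $n\ge3$. If $[T]\le C^n$, then
\[
|T(u_1,\dots,u_n)|\le C^n\|u_1\|_0\|u_2\|_0\prod_{j\ge3}|u_j|_1 .
\]
If $[T]\le C^n\nu_{(1)}^{18}\nu_{(3)}^{3/2}$, then $|T(u,\dots,u)|\le C^n\|u\|_9^2\,|u|_2^{n-2}$.
\end{lemma}

\begin{proof}
We decompose all functions dyadically.

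(a) Put the input of highest frequency in $L^2$ and the others in $L^\infty$. The factor $\nu_{(2)}^a$ is absorbed by $|\cdot|_{1/2}$. The remaining weight is
\[
\frac{w_s(\nu_0)\,\nu_0\,\nu_{(1)}^{\mu-1}}{w_{s+\mu}(\nu_{(1)})}\le C^n\Big(\frac{\nu_0}{\nu_{(1)}}\Big)^{\frac15},\qquad \nu_0\le4n\nu_{(1)},
\]
and Schur's test applies. For the pointwise norms, put all inputs in $L^\infty$. The exponent $\frac15$ then becomes $\frac12$.

(b) Put $u_1$ in $L^2$, and let $\nu_*=\max_{j\ge2}\nu_j$. If $\nu_1>8n\nu_*$, then $\nu_0\approx\nu_1$ and $[T]\le C^n\nu_1^\mu\nu_*^a$, and we use orthogonality. Otherwise $\nu_0,\nu_1\lesssim n^2\nu_*$. For each of the three types, direct summation over this range gives
\[
\sum_{\nu_0,\nu_1}\frac{w_{-s-\mu}(\nu_0)}{w_{-s}(\nu_1)}[T]\le C^n\max(\nu_*^{-\frac12},\nu_*^{s+1}).
\]
The sums converge at zero because the summand contains $\nu_0^{1/5}$ and at least $\nu_1^{3/10}$.

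(c) Let $\nu_*=\max_{j\ge3}\nu_j$. Either $\nu_1\approx\nu_2$, and we use Cauchy--Schwarz, or $\nu_1,\nu_2\lesssim n\nu_*$, and the sum over $\nu_1,\nu_2$ costs $\log^2(2+n\nu_*)$. For the last claim, put the two highest frequencies in $L^2$.
\end{proof}

A trilinear form has symbols $m_\iota$, $\iota\in\{\pm\}^3$, on the plane $\xi_1+\xi_2+\xi_3=0$. In each dyadic region, take as coordinates the lowest frequency and one of the other two. We call the form \emph{smooth of size} $b=b(\nu_1,\nu_2,\nu_3)$ if $|\partial^\alpha m_\iota|\lesssim_\alpha b\,\nu_{(3)}^{-\alpha_1}\nu_{(1)}^{-\alpha_2}$ in these coordinates. The localized symbols then have integrable kernels, so $[T]\lesssim b$.

\begin{lemma}\label{l:nonres}
If $T$ is smooth of size $b$, there is a form $T^\sharp$, smooth of size $b\,\nu_{(3)}^{-1}\nu_{(1)}^{-1/2}$ and with the same symmetries as $T$, such that
\[
T^\sharp(Lu_1,u_2,u_3)+T^\sharp(u_1,Lu_2,u_3)+T^\sharp(u_1,u_2,Lu_3)=-T(u_1,u_2,u_3).
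\]
\end{lemma}

\begin{proof}
Divide $m_\iota$ by $i\Psi$, where $\Psi=\sum_j\iota_j|\xi_j|^{3/2}$. Since $(a+a')^{3/2}-a^{3/2}-a'^{3/2}\approx a^{1/2}a'$ for $0<a'\le a$, we have $|\Psi|\gtrsim\nu_{(3)}\nu_{(1)}^{1/2}$. Suppose that $\nu_{(3)}\ll\nu_{(1)}$ and that the two high frequencies carry opposite signs $\iota_j$. Then $\Psi$ is smooth of size $\nu_{(3)}\nu_{(1)}^{1/2}$, by the mean value theorem. In all other cases $\Psi$ is smooth of size $\nu_{(1)}^{3/2}$, and $|\Psi|\approx\nu_{(1)}^{3/2}$. The bounds for $1/\Psi$ follow.
\end{proof}

\subsection{Derivation of water waves in Eulerian coordinates}
Near the surface $\mathbf v=\nabla(\phi+\varphi)$, so the kinematic condition is the first equation of \eqref{WW}. The dynamic condition is Bernoulli's law
\begin{equation}\label{Bernoulli}
\phi_t+\varphi_t+\tfrac12|\nabla\phi+\nabla\varphi|^2=\partial_x\frac{\eta_x}{\sqrt{1+\eta_x^2}}\qquad\text{on }y=\eta,
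\end{equation}
which also fixes the additive constant in $\phi$. Insert it into $\psi_t=\phi_t+\phi_y\eta_t$. The terms without $\varphi$ give the usual irrotational equation. The other terms are
\[
-\varphi_t-\tfrac12|\nabla\varphi|^2-\nabla\phi\cdot\nabla\varphi+\phi_y(\varphi_y-\eta_x\varphi_x)=f^\psi .
\]
The last equation of \eqref{WW} is the Helmholtz--Kirchhoff law.

By Zakharov \cite{Z}, the irrotational part of the system is $\eta_t=\delta H/\delta\psi$, $\psi_t=-\delta H/\delta\eta$, with
\[
H=\frac12\int\psi\,G(\eta)\psi\,dx+\int\big(\sqrt{1+\eta_x^2}-1\big)\,dx .
\]
If $\nabla$ is the gradient for $\langle\cdot,\cdot\rangle$, the wave therefore solves
\begin{equation}\label{ueq}
u_t=\FF(t,u):=F(u)+f(t,u),\qquad F=L\nabla H,\qquad f=|D|f^\eta+i|D|^{\frac12}f^\psi .
\end{equation}
Here the paths $z_j(t)$ are regarded as given, and primes will denote derivatives in $u$. The cubic and quartic parts of $H$ are \cite{CS}
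\begin{equation}\label{H34}
\begin{aligned}
H_3&=\frac12\int\eta\big(\psi_x^2-(|D|\psi)^2\big)\,dx,\\
H_4&=\frac12\int\Big(\eta|D|\psi\cdot|D|(\eta|D|\psi)+\eta^2\psi_{xx}|D|\psi-\frac14\eta_x^4\Big)\,dx .
\end{aligned}
\end{equation}

We use the following consequence of Wan's local theory. That theory is stated in holomorphic coordinates. For graphs of small slope the conformal change of variable preserves Sobolev regularity, as in \cite{IT}.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{Wan}}]\label{t:local}
Let $\eta_0,\psi_0\in H^\infty$, with $\eta_0$ of small slope, and let the $z_j(0)$ be distinct points of $\Omega_0$. Then there is a unique local solution with $\eta,\psi\in C_tH^\infty$ and $z_j\in C^1$. It can be continued as long as the slope stays small, $\|\eta\|_{H^5}+\|\psi\|_{H^5}$ stays bounded, and the vortices stay uniformly away from each other and from the surface.
\end{theorem}

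The right side of the equation for $\psi$ is the derivative of an $H^\infty$ function plus a function in $L^{5/4}$. Hence $u_0\in\Hs^0$ implies $u\in C^1_t\Hs^s$ for all $s$. Also, $\|\eta\|_{L^2}$ is bounded on bounded time intervals when $\eta_t$ is bounded in $L^2$. So it is enough to prove a priori bounds for $u$ and the $z_j$.

\section{Water waves related estimates}\label{s:est}

In this section and the next we assume that
\begin{equation}\label{small}
\A+\|\eta\|_{L^\infty}\le c_*,
\end{equation}
where $c_*$ is a small constant. We write $\PP$ for a factor $C(1+\|u\|_9)^C$. The constant $C$ may increase finitely many times.

\subsection{The expansion of the Hamiltonian}

\begin{proposition}\label{p:H}
We have $H(u)=\frac12\|u\|_{L^2}^2+\sum_{n\ge3}H_n(u,\dots,u)$, where the $H_n$ are symmetric forms with $[H_n]\le C^n$ at all frequencies.
\end{proposition}

\begin{proof}
The surface energy is a power series in $\eta_x=-\Hil\Re u$, and $\Hil$ is bounded on functions of a given frequency in every $L^p$. So we only have to treat the kinetic energy.

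Write $\Delta a(x,x')=\frac{a(x)-a(x')}{x-x'}$. Let $\Phi=\psi+i\vartheta$ be the trace of the holomorphic function with real part $\phi$, so that $G(\eta)\psi=-\vartheta_x$. With $z(x)=x+i\eta(x)$, the Plemelj formula for the derivative of this function gives
\[
\Phi_x=\frac1{\pi i}\,\mathrm{p.v.}\!\int\frac{z_x(x)\,\Phi_x(x')}{z(x)-z(x')}\,dx'
=-i\Hil\Phi_x+\frac1{\pi i}\,\partial_x\!\int\log(1+i\Delta\eta)\,\Phi_x(x')\,dx' .
\]
Let $K^{\rm re}$ and $K^{\rm im}$ be the operators whose kernels are the real and imaginary parts of $\frac1\pi\log(1+i\Delta\eta)$, and put $\mathcal K^{\bullet}=|D|^{1/2}K^\bullet|D|^{1/2}$. Let $g_1=|D|^{1/2}\psi=\Im u$ and $g_2=|D|^{-1/2}G(\eta)\psi$. The imaginary part of the last identity reads $g_2=g_1+\Hil\mathcal K^{\rm re}\Hil g_1-\Hil\mathcal K^{\rm im}g_2$. Thus the kinetic energy is
\begin{equation}\label{kin}
\tfrac12\big\langle g_1,(I+\Hil\mathcal K^{\rm im})^{-1}(I+\Hil\mathcal K^{\rm re}\Hil)g_1\big\rangle,
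\end{equation}
once we know that $\mathcal K^{\rm im}$ is small on $L^2$.

Let $K_n$ have kernel $\prod_{j=1}^n\Delta a_j$, where $a_j$ has frequency $\nu_j$, and let $\nu_*=\max\nu_j$. Let $g$ and $g'$ have frequencies $\alpha$ and $\alpha'$. We claim that, for all H\"older exponents,
\begin{equation}\label{Kn}
\Big|\int g\,K_ng'\,dx\Big|\le\frac{C^n}{\nu_*}\log\Big(2+\frac{\nu_*^2}{\alpha\alpha'}\Big)\|g\|_{L^q}\|g'\|_{L^{\tilde q}}\prod_j\|\partial_xa_j\|_{L^{p_j}},
\end{equation}
and that the left side vanishes unless $\alpha,\alpha'\le4n\nu_*$. The second claim follows from $\Delta a=\int_0^1a_x(sx+(1-s)x')\,ds$, which shows that the kernel has spectrum in $[-2n\nu_*,2n\nu_*]$ in each variable.

To prove \eqref{Kn}, put $\ell=x-x'$ and $R=\nu_*/(\alpha\alpha')$, and split the kernel using $\chi(\ell/R)$. For fixed $\ell$,
\[
\|\Delta a_j(\cdot,\cdot-\ell)\|_{L^{p_j}}\lesssim\min\big(1,(\nu_j|\ell|)^{-1}\big)\|\partial_xa_j\|_{L^{p_j}} .
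\]
By H\"older's inequality in $x$, the part with $|\ell|\le2R$ contributes $C^n\nu_*^{-1}\log(2+R\nu_*)$. In the other part we write $g$ and $g'$ as derivatives and integrate by parts once in $x$ and once in $x'$. This gains $(\alpha\alpha')^{-1}$. We have
\[
\partial_x\Delta a=\frac{a_x(x)-\Delta a}{\ell},\quad
\partial_{x'}\Delta a=\frac{\Delta a-a_x(x')}{\ell},\quad
\partial_x\partial_{x'}\Delta a=\frac{a_x(x)+a_x(x')-2\Delta a}{\ell^2},
\]
and each derivative of the cutoff also gives a factor $O(|\ell|^{-1})$. So this part contributes $C^n(\alpha\alpha')^{-1}\int_{|\ell|\ge R}\ell^{-2}\,d\ell\le C^n\nu_*^{-1}$. This proves \eqref{Kn}.

It follows that $|D|^{1/2}K_n|D|^{1/2}$, as a multilinear operator in the $\partial_xa_j$ and $g'$, has bracket at most
\[
C^n\big(\alpha\alpha'/\nu_*^2\big)^{\frac14}\,\mathbf 1_{\alpha,\alpha'\le4n\nu_*}.
\]
The sum of this quantity over $\alpha$ and $\alpha'$ is at most $C^n$. Expanding the logarithm, we get $\|\mathcal K^\bullet\|_{L^2\to L^2}\lesssim|u|_0$, and we may expand \eqref{kin} in a Neumann series. Its part of degree $n$ consists of at most $C^n$ compositions of such operators and of $\Hil$. By the last bound, the sum over all intermediate frequencies in each composition is at most $C^n$.
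\end{proof}

We write $F=Lu+\sum_{n\ge2}F_n$ and $F_{\ge m}=\sum_{n\ge m}F_n$. By Proposition \ref{p:H},
\begin{equation}\label{Fn}
[F_n]\le C^n\nu_0^{3/2},\qquad\text{so that $F_n$ has type }(\tfrac32,0).
\end{equation}
By \eqref{H34}, the symbols of $H_3$ in the variable $u$ are real linear combinations of the function $\mathbf 1_{\xi_2\xi_3>0}\,|\xi_2\xi_3|^{1/2}/|\xi_2+\xi_3|$ and its permutations. Hence
\begin{equation}\label{H3}
H_3\text{ is smooth of size }(\nu_{(3)}/\nu_{(1)})^{\frac12},\qquad\text{and $F_2$ has type }(1,\tfrac12).
\end{equation}

\subsection{The force exerted by the vortices}
Let $\|\V\|_*$ be the norm of $\sup_{|y|\le1/2}|\V(t,x+iy)|$ in $L^{5/4}_x$. Let $S$ act on holomorphic functions as $\frac32t\partial_t+z\partial_z$. We put
\[
\rho_0=\|\V\|_*+\|\V_t\|_*,\qquad\rho_1=\rho_0+\|\V_{tt}\|_*,\qquad\rho_2=\|S\V\|_*+\|S\V_t\|_* .
\]
Let $V=\varphi_x|_{y=\eta}$, and let $\mathcal TZ$ be the function with components $(-\partial_x(V\eta_Z),-V\partial_x\psi_Z)$.

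\begin{lemma}\label{l:force}
Assume \eqref{small} and $\rho_0\le1$. For $0\le s\le9$ and $0\le l\le7$,
\begin{equation}\label{fbound}
\|f^{(l)}(t,u)[Z_1,\dots,Z_l]\|_s\lesssim\rho_0(1+\|u\|_{s+1})^C\prod_j\|Z_j\|_{s+1}.
\end{equation}
The same bound holds for $\partial_tf$, with $\rho_1$ in place of $\rho_0$. It also holds for the difference of the forces of two fields, with $\rho_0$ computed for the difference of the fields. Moreover,
\begin{equation}\label{flin}
\|f'(t,u)Z\|_{-1}+\|f'(t,u)Z-\mathcal TZ\|_0\le\rho_0\PP\|Z\|_0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\varphi=-\int_0^y\Im\V$. Let $g$ be any spatial derivative, of order at least zero, of $\nabla\varphi$ or $\varphi_t$. By Cauchy's estimates, $\sup_{|y|\le1/4}|g|$ has norm $\lesssim\rho_0$ in $L^{5/4}\cap L^\infty$. The norm $\|Z\|_{s+1}$ controls $\eta_Z$ in $L^\infty$, $\partial_x\eta_Z$ in $H^{s+1}$, and $\psi_Z$ in $H^{s+3/2}$. So \eqref{fbound} follows from \eqref{force}, \eqref{comp}, the chain rule and the product rule in Sobolev spaces. The two variants hold because \eqref{force} is a polynomial in $\nabla\varphi$ and $\varphi_t$ without constant term.

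Since $\varphi$ is harmonic, $f'Z-\mathcal TZ$ has components $(0,-b\eta_Z)$, where
\[
b=(\varphi_{ty}+\nabla\varphi\cdot\nabla\varphi_y+\varphi_{xy}\psi_x)|_{y=\eta},\qquad\|b\|_{H^1\cap L^{5/4}}\le\rho_0\PP .
\]
This gives the second bound in \eqref{flin}. For the first, write $V\partial_x\psi_Z=\partial_x(V\psi_Z)-V_x\psi_Z$, and use $V\eta_Z\in H^1$, $V\psi_Z\in H^{1/2}$ and $V_x\psi_Z\in L^1\cap L^2$.
\end{proof}

\subsection{The motion of the vortices}

\begin{lemma}\label{l:vortex}
Assume \textup{(P)} or \textup{(R)}, and let \eqref{small} hold on $[0,T]$, with $c_*$ and $\epsilon$ small. Then the vortices stay uniformly apart, $\Im z_j\le-\frac34$, $-\Im z_j\gtrsim d+t$, and
\begin{equation}\label{rho}
\sup_{[0,T]}\jt^{1.01}\rho_0+\int_0^T\jt^{0.01}(\rho_1+\rho_2)\,dt\lesssim\epsilon .
\end{equation}
In case \textup{(P)}, the condition on $\Im U_0$ is not needed if $T\le d/8U$.
\end{lemma}

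\begin{proof}
By the maximum principle, $|\phi|\lesssim c_*$. If $\rho_0\lesssim1$, then \eqref{Bernoulli} and the Schauder bound $|\nabla\phi|\lesssim\A$ give $|\phi_t|\lesssim1$ on the surface, and hence in $\Omega_t$. At distance $R$ from the surface we therefore have
\begin{equation}\label{interior}
|\nabla^a\phi|\lesssim c_*R^{-a},\qquad|\nabla^a\phi_t|\lesssim R^{-a}.
\end{equation}
Below, $\rho_0$ is estimated using only the first of these bounds, so we may then use the second.

\emph{Case \textup{(P)}.} Let $r=z_1-z_2$ and $d_t=d+Ut\gtrsim\jt$. Note that $|r_0|^2=|\lambda r_0|/(2\pi U)\lesssim\epsilon d^{1/6}$. The equations are
\begin{equation}\label{pair}
\dot{\bar z}_j=-\frac\lambda{2\pi ir}+W(z_j),\qquad\dot{\bar r}=r\int_0^1W_z(z_2+sr)\,ds .
\end{equation}
Suppose that $|r-r_0|\le|r_0|/2$ and $|\dot z_j-U_0|\le U/(2M)$ up to some time. Under either hypothesis on $U_0$ and $T$, we then have $\Im z_j\le-\frac34$ and $-\Im z_j\approx|z_j|\approx d_t$. On the segment $[z_1,z_2]$, \eqref{interior} gives $|\partial_z^aW|\lesssim(c_*+\epsilon)d_t^{-1-a}$. Since $\int_0^\infty d_t^{-2}dt\le M$, we obtain
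\[
|r/r_0-1|\lesssim c_*+\epsilon,\qquad|\dot z_j-U_0|\lesssim(c_*+\epsilon)U,\qquad|\dot r|\lesssim|r|\,U/d_t .
\]
By continuity these bounds hold on $[0,T]$. Now
\[
\V=\frac\lambda{2\pi i}\Big(\frac r{(z-z_1)(z-z_2)}+\frac{\bar r}{(z-\bar z_1)(z-\bar z_2)}\Big),
\]
and in the strip each factor in the denominators has size $d_t+|x|$. Hence
\begin{equation}\label{Vpair}
|\partial_t^k(z\partial_z)^a\V|\lesssim|\lambda r_0|\,(U/d_t)^k(d_t+|x|)^{-2}
\end{equation}
for $a\le1$ and $k\le1$. As $|\lambda r_0|U=\lambda^2/2\pi$, this gives $\rho_0\lesssim\epsilon d^{1/6}d_t^{-6/5}$. Then \eqref{interior} gives $|\partial_z^aW_t|\lesssim d_t^{-1-a}$ on the segment. Differentiating \eqref{pair}, we get $|\ddot z_j|\lesssim U^2/d_t$ and $|\ddot r|\lesssim|r|U^2/d_t^2$. So \eqref{Vpair} also holds for $k=2$. Since $Ut\le d_t$, we conclude that
\[
\rho_0+\rho_2\lesssim\epsilon\,d^{\frac16}d_t^{-\frac65},\qquad\rho_1\lesssim\epsilon\,d^{\frac16}\,U\,d_t^{-\frac65}.
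\]
This implies \eqref{rho}, because $\frac16<\frac15-0.01$.

\emph{Case \textup{(R)}.} Let $d_t=d+t$. The points $z_j+id$ solve the system in Definition \ref{d:retreat} with $e_j=W(z_j)$. As long as \eqref{retreat} holds for them with $2M_0$ in place of $M_0$, we have $|\partial_z^aW|\lesssim d_t^{-1-a}$ on the convex hull of each group. Thus $|e_j|\lesssim d^{-1}$, and $|e_j-e_k|\lesssim d^{-1/2}\jt^{-3/2}$ for $j\sim k$. Since $d$ is large, \eqref{retreat} holds on $[0,T]$ by continuity. In particular $|\dot z_j|\lesssim1$ and $-\Im z_j\approx|z_j|\approx d_t$.

Fix a group $\mathcal G$ and a vortex $z_*$ in it, and let $I=\sum_{j\in\mathcal G}\lambda_jz_j=O(1)$. As the total strength of the group is zero,
\begin{gather*}
\sum_{j\in\mathcal G}\frac{\lambda_j}{z-z_j}=\frac I{(z-z_*)^2}+\sum_{j\in\mathcal G}\frac{\lambda_j(z_j-z_*)^2}{(z-z_*)^2(z-z_j)},\\
\dot{\bar I}=\sum_{j\in\mathcal G}\lambda_j\Big(W(z_j)-W(z_*)+\sum_{k\notin\mathcal G}\frac{\lambda_k(z_*-z_j)}{2\pi i(z_j-z_k)(z_*-z_k)}\Big).
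\end{gather*}
So $|\dot I|\lesssim\jt^{-2}$, and the first formula and its conjugate give $\rho_0\lesssim d_t^{-6/5}$. Then \eqref{interior} gives $|\ddot z_j|\lesssim1$ and $|\ddot I|\lesssim\jt^{-2}$. Therefore, in the strip and for $a\le1$,
\[
|(z\partial_z)^a\V|+\jt|(z\partial_z)^a\V_t|+\jt|\V_{tt}|\lesssim(d_t+|x|)^{-2}.
\]
Hence $\rho_1+\rho_2\lesssim d_t^{-6/5}$, and \eqref{rho} follows from $d^{-1/6}\le\epsilon$.
\end{proof}

We now verify the examples from the introduction. The reduction used in (b) is classical, see Rott \cite{Rott}.

\begin{proposition}\label{p:examples}
Let $\zeta_j(t)$, $t\ge0$, be a solution of the planar point vortex system without collisions. Then $(\lambda_j,\zeta_j(0))$ is stably retreating in each of the following cases.

\textup{(a)} The vortices form pairs of opposite strengths. In the $m$-th pair the difference $r_m$ of the positions has a nonzero limit, and both velocities tend to $U_m$. The $U_m$ are distinct, and $\Im U_m<0$.

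\textup{(b)} $N=3$ and $\sum\lambda_j=0$. The vector of differences $\zeta_j-\zeta_k$ is nonconstant and $\tau$-periodic, and $\Im\zeta_1(\tau)<\Im\zeta_1(0)$.
\end{proposition}

\begin{proof}
(a) The pairs separate linearly, so $U_m$ is the velocity of a free pair with the limiting value of $r_m$. Take $T_0$ large, and then $\theta$ so small that a perturbed solution stays close to $\zeta$ on $[0,T_0]$. For $t\ge T_0$, suppose that its differences $r_m$ and its velocities stay near their unperturbed limits. Then different pairs are at distance $\gtrsim t$. So $|\dot r_m|\lesssim t^{-2}+\theta t^{-3/2}$, and the velocities differ from those of free pairs by $O(t^{-1}+\theta)$. This improves the assumption when $T_0$ is large and $\theta$ is small, and \eqref{retreat} follows.

(b) The quantities $I=\sum\lambda_jz_j$ and $r=z_1-z_2$ are coordinates for the configuration modulo translations. The unperturbed flow conserves $I$ and $E(I,r)=\sum_{j<k}\lambda_j\lambda_k\log|z_j-z_k|$, and
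\[
\dot{\bar r}=\frac1{\pi i}\Big(\frac1{\lambda_1}+\frac1{\lambda_2}\Big)\partial_rE .
\]
So the periodic orbit is a compact component of a level set of $(I,E)$, and it consists of regular points. Both $I$ and $E$ are invariant under translations. Near the orbit, their derivatives along a perturbed solution are therefore $O(\max|e_j-e_k|)=O(\theta\jt^{-3/2})$. It follows that the perturbed solution stays within $O(\theta)$ of the orbit, modulo translations, for all time. On every time interval of length $\tau$, each vortex then moves by $\zeta_1(\tau)-\zeta_1(0)+O(\theta)$. This gives \eqref{retreat}.
\end{proof}

\section{Energy estimates for water waves}\label{s:energy}

The goal of this section is the following theorem.

\begin{theorem}\label{t:energy}
Let $u$ be a smooth solution of \eqref{ueq} that satisfies \eqref{small} and $\rho_0\PP\lesssim\epsilon\ll1$. Let $\kappa(t)\ge1$ satisfy $|\dot\kappa|\le\kappa$, and put
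\[
\beta=\A\kappa^{-\frac12}+\A^3\kappa^{\frac12}\ge\A^2 .
\]
\begin{enumerate}
\item There is an energy $\EE$ such that
\[
\EE\approx\|u\|_9^2+\epsilon^2,\qquad\frac d{dt}\EE\lesssim\beta\EE+\rho_1\PP\,\EE^{\frac12}.
\]
\item If $Z\in C_t\Hs^{3/2}\cap C_t^1\Hs^0$ solves
\begin{equation}\label{lin}
Z_t=\FF'(t,u)Z+e,
\end{equation}
then there is an energy $\EE_Z$ such that
\[
\EE_Z\approx\|Z\|_0^2,\qquad\frac d{dt}\EE_Z\lesssim(\beta+\rho_0\PP)\EE_Z+\|e\|_0\,\EE_Z^{\frac12}.
\]
\end{enumerate}
\end{theorem}

\subsection{Normal form variables}
Apply Lemma \ref{l:nonres} to the form $\langle F_2(u_1,u_2),u_0\rangle$. We obtain a symmetric bilinear operator $B$ with
\[
2B(u,Lu)-LB(u,u)=-F_2(u,u).
\]
Its symbols are homogeneous of degree zero. By \eqref{H3}, $[B]\lesssim\nu_0^{3/2}\nu_{\min}^{-1/2}\nu_{\max}^{-1}$, where the minimum and maximum include $\nu_0$. This is $\lesssim\nu_0(\nu_1\nu_2)^{-1/2}$, so $B$ has type $(\frac12,-\frac12)$. The normal form variable $v=u+B(u,u)$ solves
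\begin{equation}\label{veq}
v_t-Lv=\NN:=F_{\ge3}(u)+2B(u,F_{\ge2}(u))+f+2B(u,f).
\end{equation}
Lemmas \ref{l:sum}(a) and \ref{l:force} give
\begin{equation}\label{vbounds}
\begin{gathered}
\|v-u\|_{\frac{17}2}\lesssim\A\|u\|_9,\qquad|v-u|_3\lesssim\A^2,\qquad|v-u|_4\lesssim\A^{\frac32}\|u\|_9^{\frac12},\\
|F_{\ge2}(u)|_2\lesssim\A^2,\qquad\|\NN\|_7\lesssim\A^2\|u\|_9+\rho_0\PP .
\end{gathered}
\end{equation}
In the third bound we used $|u|_{9/2}^2\le|u|_4|u|_5$.

For a solution of \eqref{lin}, put $\tilde Z=Z+2B(u,Z)$. Then
\[
\tilde Z_t-L\tilde Z=F_{\ge3}'Z+f'Z+e+2B(F_{\ge2}+f,Z)+2B(u,F_{\ge2}'Z+f'Z+e).
\]
By Lemma \ref{l:sum}(b),
\begin{equation}\label{Flin}
\|F_2'Z\|_{-1}\lesssim\A\|Z\|_0,\qquad\|F_{\ge3}'Z\|_{-\frac32}\lesssim\A^2\|Z\|_0 .
\end{equation}
Using the same lemma for $B$, together with \eqref{flin}, we get
\begin{equation}\label{Ztilde}
\|\tilde Z-Z\|_{-\frac12}\lesssim\A\|Z\|_0,\qquad\|\tilde Z_t-L\tilde Z\|_{-2}\lesssim(\A^2+\rho_0\PP)\|Z\|_0+\|e\|_0 .
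\end{equation}
These estimates lose derivatives, but they control the low frequencies.

\subsection{Construction of the modified energies}
Define the symmetric form
\[
Q(Z,Z')=H''(u)[Z,Z']+\int V\big(\eta_Z\,\partial_x\psi_{Z'}+\eta_{Z'}\,\partial_x\psi_Z\big)\,dx .
\]
The integral is $O(\|V\|_{H^1}\|Z\|_0\|Z'\|_0)$, and $\|V\|_{H^1}+\|V_t\|_{H^1}\le\rho_0\PP$. By Proposition \ref{p:H} and Lemma \ref{l:sum}(c),
\begin{equation}\label{Qequiv}
|Q(Z,Z')-\langle Z,Z'\rangle|\lesssim(\A+\rho_0\PP)\|Z\|_0\|Z'\|_0 .
\end{equation}
For $Z\in\Hs^{3/2}$, write $Q(Z,Z')=\int(a\,\eta_{Z'}+b\,\psi_{Z'})\,dx$. By the Hamiltonian form of $F$ and the definition of $\mathcal T$, the function $F'(u)Z+\mathcal TZ$ has components $(b,-a)$. Hence
\[
Q\big(Z,F'(u)Z+\mathcal TZ\big)=0 .
\]
This is the cancellation that prevents a loss of derivatives. Together with \eqref{flin} and $|f|_1\le\rho_0\PP$, it shows that solutions of \eqref{lin} satisfy
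\begin{equation}\label{identity}
\frac d{dt}Q(Z,Z)=H'''(u)[F(u),Z,Z]+2Q(Z,e)+O(\rho_0\PP\|Z\|_0^2).
\end{equation}
Below, $\Pi=\chi(D/\kappa)$. The operator $\dot\Pi$ is bounded and localized at frequencies $\approx\kappa$.

\begin{proof}[Proof of Theorem \ref{t:energy}(2)]
Let $T(q,Z,Z')=6H_3(Lq,Z,Z')$. By Lemma \ref{l:sum}(c),
\[
H'''(u)[F(u),Z,Z]=T(u,Z,Z)+O(\A^2\|Z\|_0^2).
\]
If $q$ has frequency $\nu$, then $T$ and $T^\sharp$ are smooth of sizes $\nu^{3/2}(\nu_{(3)}/\nu_{(1)})^{1/2}$ and $\nu^{3/2}\nu_{(3)}^{-1/2}\nu_{(1)}^{-1}$. When $\nu=\nu_{(3)}$, these sizes are $\nu^2\nu_{(1)}^{-1/2}$ and $\nu/\nu_{(1)}$. Otherwise $\nu\approx\nu_{(1)}$, and they are at most $\nu^{3/2}$ and $\nu^{1/2}\nu_{(3)}^{-1/2}$. In this case the factor $\nu_{(3)}^{-1/2}$ is absorbed by the low-frequency weight of $Z$ or $Z'$. Putting $q$ in $L^\infty$ and summing, we get
\begin{align}
|T(u,Z,Z)-T(\Pi u,\Pi Z,\Pi Z)|&\lesssim\kappa^{-\frac12}\A\|Z\|_0^2,\label{tailZ}\\
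|T^\sharp(q,Z,Z')|&\lesssim|q|_2\|Z\|_0\|Z'\|_{-1}.\label{sharpZ}
\end{align}
We choose
\[
\EE_Z=Q(Z,Z)+T^\sharp(\Pi u,\Pi Z,\Pi Z)+\|\tilde Z\|_{-2}^2 .
\]
Since $\|Z\|_0^2\approx\|Z\|_{L^2}^2+\|Z\|_{-2}^2$, the norm equivalence follows from \eqref{Ztilde}, \eqref{Qequiv} and \eqref{sharpZ}. The time derivative of the middle term is
\[
-T(\Pi u,\Pi Z,\Pi Z)+T^\sharp(q,\Pi Z,\Pi Z)+2T^\sharp(\Pi u,\Pi Z,Z'),
\]
where $q=\Pi(F_{\ge2}+f)+\dot\Pi u$ and $Z'=\Pi(F_{\ge2}'Z+f'Z+e)+\dot\Pi Z$. By \eqref{vbounds}, \eqref{Flin} and Lemma \ref{l:force},
\begin{equation}\label{qbound}
\begin{aligned}
|q|_2&\lesssim\A^2+\rho_0\PP+\kappa^{-1}\A,\\
\|Z'\|_{-1}&\lesssim(\A+\kappa^{\frac12}\A^2+\rho_0\PP+\kappa^{-1})\|Z\|_0+\|e\|_0 .
\end{aligned}
\end{equation}
The factor $\kappa^{1/2}$ is the norm of $\Pi$ from $\Hs^{-3/2}$ to $\Hs^{-1}$. We add \eqref{identity}, and use \eqref{tailZ}, \eqref{sharpZ} and \eqref{Ztilde}. This proves the energy estimate.
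\end{proof}

\begin{proof}[Proof of Theorem \ref{t:energy}(1)]
Define maps $Y_k(t,u)$ by $Y_0=u$ and $Y_{k+1}=Y_k'[\FF]$. Thus $Y_k$ is the $k$-th time derivative of $u$ when the explicit dependence of $f$ on $t$ is frozen. The chain rule gives, for $k\ge1$,
\begin{equation}\label{faa}
Y_{k+1}=\FF'Y_k+\Sigma_k,\qquad\Sigma_k=\sum_{l\ge2}\ \sum_{\substack{k_1+\dots+k_l=k\\k_i\ge1}}c_{k_1\dots k_l}\,\FF^{(l)}[Y_{k_1},\dots,Y_{k_l}].
\end{equation}
Let $Y_k^0$ and $\Sigma_k^0$ be the same objects for $f=0$. Along the solution, $Z=Y_6$ solves \eqref{lin} with $e=\Sigma_6+\partial_tY_6$, where $\partial_t$ is the derivative at fixed $u$.

\emph{Step 1: the vortex terms.} By \eqref{Fn}, Lemma \ref{l:sum}(a) and \eqref{bern},
\[
\|F^{(l)}(u)[Z_1,\dots,Z_l]\|_s\le\PP\prod_j\|Z_j\|_{s+\frac32},\qquad0\le s\le\tfrac{15}2 .
\]
We use this bound and Lemma \ref{l:force} in \eqref{faa}. By induction on $k$, for $s\ge0$ and $s+\frac32k\le9$,
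\[
\|Y_k^0\|_s\le\PP\|u\|_9,\qquad\|Y_k-Y_k^0\|_s\le\rho_0\PP,\qquad\|\partial_tY_k\|_s\le\rho_1\PP .
\]
Only $Y_1,\dots,Y_5$ occur in $\Sigma_6$, and they are controlled in $\Hs^{3/2}$. Hence $\|\Sigma_6^0\|_0\le\PP\|u\|_9$ and $\|\Sigma_6-\Sigma_6^0\|_0\le\rho_0\PP$. So \eqref{identity} becomes
\begin{equation}\label{topid}
\frac d{dt}Q(Y_6,Y_6)=\RR(u)+O\big(\rho_1\PP(\|u\|_9+\epsilon)\big),
\end{equation}
where
\[
\RR=H'''(u)[Y_1^0,Y_6^0,Y_6^0]+2H''(u)[Y_6^0,\Sigma_6^0]=\sum_{n\ge3}\RR_n(u,\dots,u).
\]

\emph{Step 2: the terms of degree at least four.} The linear part of $Y_k^0$ is $L^ku$. By \eqref{Fn} and induction, its part of degree $n$ has bracket at most $C^n\nu_0^{3/2}\nu_{(1)}^{3(k-1)/2}$. The sums over intermediate frequencies converge because of the factor $\nu_0^{3/2}$ in \eqref{Fn}. In particular the nonlinear part of $Y_6^0$ has type $(9,0)$, so
\begin{equation}\label{Y6}
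\|Y_6-L^6u\|_0\lesssim\A\|u\|_9+\rho_0\PP .
\end{equation}
After summation over its output frequency, a factor $Y_k^0$ in $\RR$ costs $\nu_*^{3k/2}$, where $\nu_*$ is the highest frequency among its own inputs. The operator $F^{(l)}$ in $\Sigma_6^0$ costs at most $\nu_{(1)}^{3/2}$. In each term of $\RR$ these exponents add up to $\frac32\cdot13=18+\frac32$. Each term contains at least three factors $Y_k^0$ with $k\ge1$, and their sets of inputs are disjoint. One of them must have $\nu_*\le\nu_{(3)}$. Therefore $[\RR_n]\le C^n\nu_{(1)}^{18}\nu_{(3)}^{3/2}$, and Lemma \ref{l:sum}(c) gives
\begin{equation}\label{R4}
|\RR(u)-\RR_3(u,u,u)|\lesssim\A^2\|u\|_9^2 .
\end{equation}

\emph{Step 3: the cubic terms.} We take $\RR_3$ symmetric. Since $F_2=L\nabla H_3$, it is a linear combination of the forms $H_3(L^{k_1}\cdot,L^{k_2}\cdot,L^{k_3}\cdot)$ with $k_i\ge1$ and $\sum k_i=13$. By \eqref{H3} it is smooth of size $\nu_{(1)}^{35/2}\nu_{(3)}^2$. Then $\RR_3^\sharp$ is smooth of size $\nu_{(1)}^{17}\nu_{(3)}$. Putting the lowest frequency in $L^\infty$, we get
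\begin{align}
|\RR_3(u,u,u)-\RR_3(\Pi u,\Pi u,\Pi u)|&\lesssim\kappa^{-\frac12}\A\|u\|_9^2,\label{tailu}\\
|\RR_3^\sharp(\Pi u,\Pi u,q)|&\lesssim\A\|u\|_9\|q\|_8+\|u\|_9^2\,|q|_1 .\label{sharpu}
\end{align}
We choose
\[
\EE=Q(Y_6,Y_6)+\RR_3^\sharp(\Pi u,\Pi u,\Pi u)+\|v\|_0^2+C\epsilon^2 ,
\]
with $C$ large. The norm equivalence follows from \eqref{vbounds}, \eqref{Qequiv}, \eqref{Y6} and \eqref{sharpu}. The time derivative of the second term is
\[
-\RR_3(\Pi u,\Pi u,\Pi u)+3\RR_3^\sharp(\Pi u,\Pi u,q),
\]
with the same $q$ as in \eqref{qbound}. By \eqref{Fn}, \eqref{H3} and \eqref{fbound},
\[
\|q\|_8\lesssim(\A+\kappa^{\frac12}\A^2+\kappa^{-1})\|u\|_9+\rho_0\PP .
\]
We add \eqref{topid}, use \eqref{R4}--\eqref{sharpu}, and bound $\frac d{dt}\|v\|_0^2$ by \eqref{veq} and \eqref{vbounds}. This proves the energy estimate.
\end{proof}

\section{Global solutions for retreating vortices with small data}\label{s:global}

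We fix absolute constants $0<\gamma\ll\delta\ll\sigma\ll1$, choosing $\sigma$ first and $\gamma$ last. Under the hypotheses of Theorem \ref{t:global}, we make the bootstrap assumption
\begin{equation}\label{boot}
\A(t)\le C_0\epsilon\jt^{-\frac12},\qquad\|u(t)\|_9\le C_0\epsilon\jt^\gamma,\qquad t\in[0,T].
\end{equation}
Here $C_0$ is large and $\epsilon$ is small in terms of $C_0$. Implicit constants do not depend on $C_0$. We write $\omega(\xi)=\max(|\xi|,|\xi|^{-1})$.

\subsection{Preliminary estimates}
By \eqref{bern} and \eqref{boot}, condition \eqref{small} holds, and $\PP\lesssim\jt^{0.005}$. So Lemma \ref{l:vortex} gives
\begin{equation}\label{rhoP}
\rho_0\PP\lesssim\epsilon\jt^{-1.005},\qquad\int_0^T(\rho_1+\rho_2)\PP\,dt\lesssim\epsilon .
\end{equation}

\begin{lemma}\label{l:weighted}
Let $h=e^{-tL}v$. On $[0,T]$ we have
\begin{gather}
\|u\|_9+\|Su\|_0\lesssim\epsilon\jt^{CC_0^3\epsilon^2},\label{growth}\\
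\|h\|_{\frac{17}2}+\|x\partial_xh\|_{-\frac12}+\jt\|h_t\|_7\lesssim\epsilon\jt^\gamma.\label{hbound}
\end{gather}
\end{lemma}

\begin{proof}
Take $\kappa=\epsilon^{-2}\jt$ in Theorem \ref{t:energy}. Then $\beta\lesssim C_0^3\epsilon^2\jt^{-1}$, and Gronwall's inequality gives the bound for $\|u\|_9$.

For $Su$ we use difference quotients. For $\tau<1$ close to $1$, the function $u^\tau(t,x)=u(\tau^{3/2}t,\tau x)$ solves \eqref{ueq} with the force $f^\tau$ of the field $\V^\tau=\tau^{1/2}\V(\tau^{3/2}t,\tau z)$. So the smooth function $Z^\tau=(u-u^\tau)/(1-\tau)$ solves \eqref{lin} with $e=e_1+e_2$, where
\[
e_1=\frac{\FF(t,u)-\FF(t,u^\tau)-\FF'(t,u)(u-u^\tau)}{1-\tau},\qquad e_2=\frac{f(t,u^\tau)-f^\tau(t,u^\tau)}{1-\tau}.
\]
By Taylor's formula and interpolation,
\[
\|e_1\|_0\le\PP\,\frac{\|u-u^\tau\|_{3/2}^2}{1-\tau}\le\PP\,\|u-u^\tau\|_3\,\|Z^\tau\|_0 .
\]
As $\tau\to1$, the norm $\|u-u^\tau\|_3$ tends to zero uniformly on $[0,T]$. Next, $\tau\partial_\tau\V^\tau=((S+\frac12)\V)^\tau$. So Lemma \ref{l:force} and \eqref{rho} give $\limsup_{\tau\to1}\int_0^T\|e_2\|_0\,dt\lesssim\epsilon$. Finally, $\|Z^\tau(0)\|_0\lesssim\epsilon$ by \eqref{data}. Theorem \ref{t:energy}(2) now bounds $\limsup_{\tau\to1}\|Z^\tau(t)\|_0$ by the right side of \eqref{growth}. Since $Z^\tau(t)\to Su(t)$ in distributions, \eqref{growth} follows.

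The operator $B$ commutes with dilations, so $(v-v^\tau)/(1-\tau)=Z^\tau+B(u+u^\tau,Z^\tau)$. By Lemma \ref{l:sum}(b), $\|Sv\|_{-1/2}\lesssim\epsilon\jt^\gamma$. We also have
\[
h_t=e^{-tL}\NN,\qquad x\partial_xh=e^{-tL}\big(Sv-\tfrac32t\NN\big).
\]
So \eqref{hbound} follows from \eqref{vbounds} and \eqref{rhoP}.
\end{proof}

The inequality $\|g\|_{L^1}^2\lesssim\|g\|_{L^2}\|xg\|_{L^2}$ and \eqref{hbound} give
\begin{equation}\label{L1}
\|P_\nu h\|_{L^1}\lesssim\epsilon\jt^\gamma\min(\nu^{\frac3{10}},\nu^{-\frac92}).
\end{equation}
By van der Corput's lemma,
\begin{equation}\label{disp}
\|e^{tL}P_\nu g\|_{L^\infty}\lesssim|t|^{-\frac12}\nu^{\frac14}\|P_\nu g\|_{L^1}.
\end{equation}
Put $m(\xi)=\max(|\xi|^{-1/4},|\xi|^{17/4})\,\omega(\xi)^{1/40}$. For $t\ge1$, the last two bounds imply
\begin{equation}\label{crude}
|P_\nu v|_4\lesssim\epsilon\,t^{-\frac12+\gamma}\omega(\nu)^{-\frac1{20}},\qquad m(\xi)|\hat h(t,\xi)|\lesssim\epsilon\,t^\gamma\omega(\xi)^{-\frac1{40}} .
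\end{equation}
It remains to remove the factor $t^\gamma$ on the set $J_t=\{\xi:\omega(\xi)\le2t^{40\gamma}\}$.

For this purpose we approximate $h$, at a fixed time $t\ge1$, by a function with a smooth Fourier transform. Let
\[
h_1=\sum_{\omega(\nu)\le8t^\delta}P_\nu h,\qquad h_2=\sum_{\omega(\nu)\le32t^\delta}P_\nu\big(\chi(x/t^\sigma)h_1\big),\qquad v_2=e^{tL}h_2 .
\]
By \eqref{hbound}, $\|(1+|x|)h_1\|_{L^2}\lesssim\epsilon t^{C\delta}$. Hence
\begin{equation}\label{h2}
\|h_1-h_2\|_{L^1\cap L^2}\lesssim\epsilon\,t^{C\delta-\frac\sigma2},\qquad|\partial_\xi^j\hat h_2|\lesssim_j\epsilon\,t^{C\delta+j\sigma}.
\end{equation}
Together with \eqref{vbounds}, \eqref{disp} and \eqref{crude}, this gives
\begin{equation}\label{v2}
|u-v_2|_3\lesssim\epsilon\,t^{-\frac12+\gamma-\frac\delta{20}},\qquad|v_2|_3\lesssim\epsilon\,t^{-\frac12+\gamma},\qquad\|v_2\|_0\lesssim\epsilon\,t^\gamma .
\end{equation}

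\subsection{The asymptotic equation}

\begin{lemma}\label{l:asym}
There is a real constant $c_0$ such that, for $1\le t\le T$ and $\xi\in J_t$,
\begin{equation}\label{asym}
\partial_t\hat h=\frac{ic_0\xi^2}t|\hat h|^2\hat h+\frac{\xi^2}t\sum_{k\in\{-1,3,-3\}}e^{ita_k|\xi|^{3/2}}\,\mathcal M_k\big(\hat h(t,\xi/k)\big)+\mathrm{err}.
\end{equation}
Here $a_k=1-k|k|^{-3/2}\ne0$, each $\mathcal M_k(z)$ is a constant times a cubic monomial in $z$ and $\bar z$, and $\|\mathrm{err}\|_{L^2(J_t)}\lesssim\epsilon\,t^{-1-\delta/30}$.
\end{lemma}

\begin{proof}
We have $\partial_t\hat h=e^{it|\xi|^{3/2}}\hat\NN$. The cubic part of $\NN$ is $\NN_3(u)=F_3(u)+2B(u,F_2(u))$. By Lemma \ref{l:sum}(a),
\[
\|\NN-\NN_3(u)\|_0\lesssim\A^3\|u\|_9+\rho_0\PP .
\]
By Lemma \ref{l:sum}(a,b), the trilinear operator $\NN_3$ is bounded into $\Hs^{-2}$ if any one input is measured in $\|\cdot\|_0$ and the other two in $|\cdot|_3$. So \eqref{rhoP} and \eqref{v2} give
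\[
\|\NN-\NN_3(v_2)\|_{-2}\lesssim\epsilon\,t^{-1+3\gamma-\frac\delta{20}} .
\]
Passing to $L^2(J_t)$ costs a factor $t^{80\gamma}$, so this difference can be put into $\mathrm{err}$.

The forms \eqref{H34} are even in $\psi$ and have real, even symbols. Hence the symbols of $F_2$ and $F_3$ in the variables $u^\pm$ are imaginary, and those of $B$ are real. Therefore
\begin{equation}\label{osc}
e^{it|\xi|^{3/2}}\widehat{\NN_3(v_2)}(\xi)=i\sum_{\iota\in\{\pm\}^3}\iint e^{it\Psi_\iota}\,n_\iota(\xi_1,\xi_2,\xi_3)\prod_{j=1}^3\widehat{h_2^{\iota_j}}(\xi_j)\,d\xi_1d\xi_2,
\end{equation}
where $\xi_3=\xi-\xi_1-\xi_2$ and $\Psi_\iota=|\xi|^{3/2}-\sum_j\iota_j|\xi_j|^{3/2}$. The symbols $n_\iota$ are real, even and homogeneous of degree $\frac32$.

On the support of the integrand, $\omega(\xi_j)\lesssim t^\delta$. There $n_\iota$ fails to be smooth only where some $\xi_j+\xi_l$ vanishes. This comes from the inner $|D|$ in the first term of $H_4$, and from the output frequency of $F_2$ in $B(u,F_2)$. We insert the multiplier $1-\chi(t^\sigma D)$ at these two places. An intermediate frequency $\nu'\ll1$ carries a factor $\nu'$ in the first case, and $\nu'\cdot\nu'^{-1/2}$ in the second. So by \eqref{v2} the error is $O(\epsilon t^{-1-\sigma/2+C\delta})$ in $L^2(J_t)$. After this change, \eqref{h2} shows that the amplitude in \eqref{osc} has $C^j$ norm $O(\epsilon t^{C_j\sigma})$.

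Let $\Lambda(\xi)=|\xi|^{3/2}$. Its derivative is odd and strictly increasing. So $\Psi_\iota$ has exactly one critical point, namely
\[
\xi_j=\iota_j\,\xi/k,\qquad k=\iota_1+\iota_2+\iota_3\in\{\pm1,\pm3\}.
\]
On the support, $|\nabla\Psi_\iota|$ is $\gtrsim t^{-C\delta}$ times the distance to this point. The critical value is $a_k|\xi|^{3/2}$, where $a_1=0$. The determinant of the Hessian is $\Lambda''(\xi/k)^2(\iota_1\iota_2+\iota_1\iota_3+\iota_2\iota_3)$. The last factor is $3$ if $|k|=3$, and it is $-1$ if $|k|=1$. We apply the method of stationary phase \cite[Theorems 7.7.1 and 7.7.5]{Hor}, after localizing at a scale $t^{-C\delta}$ and rescaling. It gives the leading term, of order $t^{-1}$, with an error $O(\epsilon t^{-2+C\sigma})$.

At the critical point each sum $\xi_j+\xi_l$ is $0$ or $\pm2\xi/k$. So for large $t$ the inserted multipliers do not change the value of $n_\iota$ there; bounded $t$ is covered by \eqref{hbound}. By homogeneity and evenness, the coefficient of the leading term is a constant times $\xi^2/t$. For $k=1$ the Hessian has signature zero, so this constant is imaginary. Finally $\hat h_1(\xi/k)=\hat h(\xi/k)$ for $\xi\in J_t$, and by \eqref{h2} we may replace $\hat h_2$ by $\hat h$. This proves \eqref{asym}.
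\end{proof}

\subsection{The proof of global existence}

\begin{proof}[Proof of Theorem \ref{t:global}]
Put
\[
\Theta(t,\xi)=c_0\xi^2\int_1^t|\hat h(s,\xi)|^2\,\frac{ds}s,\qquad g=e^{-i\Theta}\hat h .
\]
Let $1\le t\le t'\le\min(2t,T)$. We multiply \eqref{asym} by $e^{-i\Theta}$ and integrate over $[t,t']$. The first term on the right is absorbed in $\partial_tg$. In the terms with $a_k\ne0$ we integrate by parts in time. By \eqref{hbound} and \eqref{L1}, they contribute $O(\epsilon t^{-1+C\gamma})$ in $L^2(J_t)$. Therefore
\[
\|g(t')-g(t)\|_{L^2(J_t)}\lesssim\epsilon\,t^{-\frac\delta{30}} .
\]
The same two bounds give $\|g(t')\|_{H^1(J_t)}\lesssim\epsilon t^{C\gamma}$, and we have $m\lesssim t^{C\gamma}$ on $J_t$. By interpolation,
\begin{equation}\label{cauchy}
\|m\,(g(t')-g(t))\|_{L^\infty(J_t)}\lesssim\epsilon\,t^{-\frac\delta{100}} .
\end{equation}
Fix $\xi\ne0$, and let $t_0=\omega(\xi)^{1/(40\gamma)}$. For $1\le t\le t_0$, \eqref{crude} gives $m|\hat h|\lesssim\epsilon$. For $t\ge t_0$ we have $\xi\in J_t$, and we sum \eqref{cauchy} over dyadic intervals starting at $t_0$. Thus
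\begin{equation}\label{Znorm}
m(\xi)|\hat h(t,\xi)|\lesssim\epsilon,\qquad1\le t\le T,\quad\xi\ne0 .
\end{equation}

We can now prove the sharp decay. If $\omega(\nu)\le t^\delta$, then $P_\nu h=P_\nu h_1$. We apply \eqref{disp} to $h_1-h_2$, and one-dimensional stationary phase to $h_2$. By \eqref{h2},
\[
\|P_\nu v\|_{L^\infty}\lesssim t^{-\frac12}\nu^{\frac14}\|\widehat{P_\nu h}\|_{L^\infty}+\epsilon\,t^{-\frac12-\frac\sigma4}.
\]
We sum these frequencies using \eqref{Znorm}, and the others using \eqref{crude}. This gives $|v|_4\lesssim\epsilon t^{-1/2}$ for $t\ge1$. By \eqref{vbounds} and \eqref{boot}, $|v-u|_4\lesssim C_0\epsilon\A$. Hence $\A\lesssim\epsilon t^{-1/2}$. For $t\le1$ we have $\A\lesssim\|u\|_9\lesssim\epsilon$.

Together with \eqref{growth}, this improves \eqref{boot} if $C_0$ is large and $\epsilon$ is small. Both norms in \eqref{boot} are continuous in time, so \eqref{boot} holds on the whole interval of existence. By Lemma \ref{l:vortex} and Theorem \ref{t:local}, the solution is global and satisfies \eqref{mainbound}.

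By \eqref{cauchy}, for each $\xi\ne0$ the function $g(t,\xi)$ converges to a limit $g_\infty(\xi)$ at a power rate. So $\Theta-c_0\xi^2|g_\infty|^2\log t$ has a limit $\Theta_\infty(\xi)$. Put $h_\infty=e^{i\Theta_\infty}g_\infty$. Since $1/m\in L^2$, dominated convergence and \eqref{Znorm} give \eqref{scatter} with $v$ in place of $u$. Finally $\|v-u\|_{L^2}\to0$ by \eqref{vbounds}.
\end{proof}

\subsection{The proof of the lifespan without localization}

\begin{proof}[Proof of Theorem \ref{t:life}]
Let $T\le c\epsilon^{-4}$. If the condition on $\Im U_0$ is dropped, let also $T\le d/8U$. In place of \eqref{boot}, assume that
\[
\sup_{[0,T]}\|u\|_9+\|\A\|_{L^4(0,T)}\le C_0\epsilon .
\]
Then \eqref{small} holds, $\PP\lesssim1$, and Lemma \ref{l:vortex} applies. Take $\kappa=\epsilon^{-4}$. By H\"older's inequality,
\[
\int_0^T\beta\,dt\le c^{\frac34}C_0+c^{\frac14}C_0^3\le1
\]
if $c$ is small. Theorem \ref{t:energy}(1) then gives $\|u\|_9\lesssim\epsilon$ on $[0,T]$.

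By \eqref{disp} and the $TT^*$ argument, $\|e^{tL}P_\nu g\|_{L^4_tL^\infty_x}\lesssim\nu^{1/8}\|P_\nu g\|_{L^2}$. So $|e^{tL}g|_4$ has norm $\lesssim\|g\|_5$ in $L^4_t$. By Duhamel's formula and \eqref{vbounds},
\[
\big\|\,|v|_4\big\|_{L^4(0,T)}\lesssim\epsilon+\int_0^T\big(\A^2\|u\|_9+\rho_0\big)\,dt\lesssim\epsilon+c^{\frac12}C_0^3\,\epsilon\lesssim\epsilon .
\]
Also $\A\approx|v|_4$ by \eqref{vbounds}. This improves the assumption if $C_0$ is large. Theorem \ref{t:local} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} W. Craig and C. Sulem. Numerical simulation of gravity waves. \emph{J. Comput. Phys.}, 108:73--83, 1993.

\bibitem{GMS} P. Germain, N. Masmoudi, and J. Shatah. Global existence for capillary water waves. \emph{Comm. Pure Appl. Math.}, 68:625--687, 2015.

\bibitem{HN} N. Hayashi and P. I. Naumkin. Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations. \emph{Amer. J. Math.}, 120:369--389, 1998.

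\bibitem{Hor} L. H\"ormander. \emph{The analysis of linear partial differential operators I}. Springer, second edition, 1990.

\bibitem{HITW} J. K. Hunter, M. Ifrim, D. Tataru, and T. K. Wong. Long time solutions for a Burgers--Hilbert equation via a modified energy method. \emph{Proc. Amer. Math. Soc.}, 143:3407--3412, 2015.

\bibitem{IT} M. Ifrim and D. Tataru. The lifespan of small data solutions in two dimensional capillary water waves. \emph{Arch. Ration. Mech. Anal.}, 225:1279--1346, 2017.

\bibitem{IP} A. D. Ionescu and F. Pusateri. Global regularity for 2D water waves with surface tension. \emph{Mem. Amer. Math. Soc.}, 256(1227), 2018.

\bibitem{KP} J. Kato and F. Pusateri. A new proof of long-range scattering for critical nonlinear Schr\"odinger equations. \emph{Differential Integral Equations}, 24:923--940, 2011.

\bibitem{MP} C. Marchioro and M. Pulvirenti. \emph{Mathematical theory of incompressible nonviscous fluids}. Springer, 1994.

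\bibitem{Rott} N. Rott. Three-vortex motion with zero total circulation. \emph{Z. Angew. Math. Phys.}, 40:473--494, 1989.

\bibitem{RT} F. Rousset and N. Tzvetkov. Transverse instability of the line solitary water-waves. \emph{Invent. Math.}, 184:257--388, 2011.

\bibitem{Shatah} J. Shatah. Normal forms and quadratic nonlinear Klein--Gordon equations. \emph{Comm. Pure Appl. Math.}, 38:685--696, 1985.

\bibitem{SWZ} J. Shatah, S. Walsh, and C. Zeng. Travelling water waves with compactly supported vorticity. \emph{Nonlinearity}, 26:1529--1564, 2013.

\bibitem{SSW} L. Su, Q. Su, and S. Wang. Global regularity for 2D gravity water waves with two retreating point vortices. arXiv:2609.01250, 2026.

\bibitem{Su} Q. Su. Long time behavior of 2D water waves with point vortices. \emph{Comm. Math. Phys.}, 380:1173--1266, 2020.

\bibitem{VWW} K. Varholm, E. Wahl\'en, and S. Walsh. On the stability of solitary water waves with a point vortex. \emph{Comm. Pure Appl. Math.}, 73:2634--2684, 2020.

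\bibitem{Wan} L. Wan. On the gravity-capillary water waves with point vortices. arXiv:2504.17951, 2025.

\bibitem{Z} V. E. Zakharov. Stability of periodic waves of finite amplitude on the surface of a deep fluid. \emph{J. Appl. Mech. Tech. Phys.}, 9:190--194, 1968.

\bibitem{Zheng} F. Zheng. Long-term regularity of 2D gravity water waves. arXiv:2206.10350, 2022.

\end{thebibliography}
\end{document}
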